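\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{An Extended Galerkin Analysis for Problems\\ with Sign-Changing Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the coefficient of a second order equation changes sign across an
interface, the usual finite element methods can be unstable even though
the problem is well posed, unless the mesh has symmetries near the
interface. We remove this mesh condition by using the four field
formulation of Hong, Wu and Xu in its gradient-based regime on one side
of the interface and in its divergence-based regime on the other. The
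resulting symmetric scheme satisfies an inf-sup condition that is
uniform up to the conforming limit, which is a parameter-free coupling
of Lagrange and Raviart--Thomas elements. For two homogeneous isotropic
media with a polytopal interface in any dimension $d\ge2$, stability
holds on all sufficiently fine shape-regular meshes whenever the
continuous problem is well posed. The limit method is quasi-optimal and
spectrally correct, and it gives guaranteed bounds for plasmonic
eigenvalues. The analogous coupling of edge elements is quasi-optimal
for the three-dimensional Maxwell equations with a sign-changing
permittivity.
\end{abstract}

\section{Introduction}
This paper is concerned with finite element methods (FEMs) for the
transmission problem
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
-\Div(\sigma\nabla u)-\kappa u&=f &&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
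\end{aligned}\right.
\qquad
\sigma=\begin{cases}\alpha&\text{in }\Omega_1,\\-\alpha&\text{in }\Omega_2.\end{cases}
\end{equation}
The bounded Lipschitz polytope $\Omega\subset\mathbb R^d$ ($d\ge2$) is
divided into two nonempty open Lipschitz polytopes $\Omega_1$ and
$\Omega_2$, which need not be connected. The interface
$\Gamma=\partial\Omega_1\cap\partial\Omega_2$ may reach
$\partial\Omega$. The matrix field $\alpha$ is bounded, symmetric and
uniformly positive definite, $c=\alpha^{-1}$,
$\kappa\in L^\infty(\Omega)$ is real, and $f\in L^2(\Omega)$. Such
problems describe a dielectric in contact with a metal or a
metamaterial. We call \eqref{eq:model} \emph{well posed} if its operator
is an isomorphism from $H_0^1(\Omega)$ to $H^{-1}(\Omega)$. If $\alpha$
is a scalar constant $\alpha_i$ in each $\Omega_i$, the operator fails
to be Fredholm when the contrast $\alpha_2/\alpha_1$ lies in a critical
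set determined by the edges and corners of $\Gamma$ \cite{BCC12}.

Two lines of work address the discretization of \eqref{eq:model}. The
first keeps the standard Galerkin method and restricts either the
contrast or the mesh. On general meshes, stability is known if the
contrast is far enough from the critical set, by a margin that depends
on the mesh family \cite{BCZ10,CC13}; see \cite{ChC13} for a
discontinuous Galerkin (DG) method. The whole admissible range is
recovered in two dimensions, for corner angles in $\pi\mathbb Q$, on
meshes that reproduce local symmetries of the interface \cite{BCC18}.
Meshes of this kind also underlie the analysis of eigenvalue problems
\cite{CCC17} and of edge elements \cite{C22}. They are not available for
general polyhedra, and without them the Galerkin method can indeed be
unstable \cite{HO24}.

The second line changes the method. The optimization-based methods of
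\cite{AHL17,AL24,CLR23} converge on general meshes by means of a control
variable and a vanishing regularization. The stabilized method of
\cite{BEP24} adds an adjoint unknown and has optimal rates for piecewise
smooth solutions. The method of \cite{HHO24} builds a reflection
operator into the test functions and treats smooth interfaces.
Least-squares methods inherit stability from the continuous problem, but
they do so by squaring the operator. To our knowledge, the following
question has remained open. \emph{Is there a symmetric Galerkin
discretization of \eqref{eq:model} itself that is quasi-optimal and
spectrally correct on general meshes, for every contrast for which the
problem is well posed?}

We answer this question affirmatively with the help of the extended
Galerkin framework of Hong, Wu and Xu \cite{HWX}. For a positive
coefficient, they correct the numerical traces of the potential and of
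the flux by two residual unknowns. Their formulation has two regimes of
penalization, each with an inf-sup condition that is uniform in the
penalty. The gradient-based regime tends to the $H^1$ conforming method,
and the divergence-based regime tends to the $H(\Div)$ conforming one.

Our starting point is that the two limits err in opposite directions.
By the classical principles of minimum potential and complementary
energy, the first overestimates the energy of given boundary values and
the second underestimates it. In \eqref{eq:model} the energies of the
two sides are subtracted. We therefore use \emph{both regimes at once},
the gradient-based one on the side with the larger energy and the
divergence-based one on the other side. Both discretization errors then
work in favor of stability. The results are as follows.
\begin{enumerate}
\item For constants $\alpha_1\ge\alpha_2$, well-posedness of
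\eqref{eq:model} implies that $\Omega_1$ dominates $\Omega_2$ in the
sense of \eqref{eq:dom} below. This holds for every polytopal
configuration as above (Theorem~\ref{thm:dom}).
\item Whenever $\Omega_1$ dominates and \eqref{eq:model} is well posed,
the conforming limit is stable and quasi-optimal on sufficiently fine
meshes. These may be graded and need not match along $\Gamma$
(Theorem~\ref{thm:conf}).
\item For elementwise constant $\alpha$, the four field formulation is
stable uniformly in the mesh size and in the penalty parameter
$\rho\in(0,\rho_0]$. It is quasi-optimal up to oscillation, without any
regularity assumption (Theorems~\ref{thm:XG} and~\ref{thm:limit}).
\item The limit method is spectrally correct, and it yields one-sided
bounds for plasmonic eigenvalues on every mesh
(Theorems~\ref{thm:eig} and~\ref{thm:plasmon}).
\item For the Maxwell equations, edge elements for the electric field on
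one side and for the magnetic field on the other are quasi-optimal on
general meshes. This covers every well-posed problem with a positive
permeability and a permittivity that takes two constant values of
opposite sign (Theorem~\ref{thm:max} and Corollary~\ref{cor:max}).
\end{enumerate}

The closest earlier work is that of Bonnet-Ben Dhia, Ciarlet and Zw\"olf
\cite{BCZ07,BCZ08}, who already took the flux as an unknown in one of
the two media. Their formulations are augmented, and are shown to be
coercive up to a compact term when the contrast exceeds a bound given by
a trace constant. For positive coefficients, the coupling of primal and
mixed elements is due to Wieners and Wohlmuth \cite{WW98}, and a
coupling of electric and magnetic unknowns is used for eddy currents in
\cite{AHV05}. The new point is that these couplings, oriented correctly,
lose nothing of the range of well-posedness.

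We write $x\lesssim y$ for $x\le Cy$. The constant $C$ may depend on the
domains, the coefficients, the polynomial degree and the shape
regularity, but not on the mesh size or on $\rho$.

\section{Preliminaries}
The norm of $H^m(D)$ is $\|\cdot\|_{m,D}$, and $D=\Omega$ is omitted.
The $L^2$ inner products on $\Omega$ and $\Omega_i$ are $(\cdot,\cdot)$
and $(\cdot,\cdot)_i$. Weighted norms are written as
$\|\bm q\|_{\alpha,i}^2=(\alpha\bm q,\bm q)_i$.

\subsection{DG notation}
Let $\mathcal T_h$ be a shape-regular simplicial mesh of $\Omega$ that
resolves $\Gamma$. We use $h$ for the maximal mesh size and, inside
norms and inner products, for the local one. Let $\mathcal E_h$ be the
set of faces, and let $\mathcal E_h^i$ consist of the faces in
$\overline\Omega_i$ that do not lie in $\Gamma$. The $L^2$ inner
products on $\mathcal E_h$, $\mathcal E_h^i$ and $\Gamma$ are
$\langle\cdot,\cdot\rangle$, $\langle\cdot,\cdot\rangle_i$ and
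$\langle\cdot,\cdot\rangle_\Gamma$.

On $e=K^+\cap K^-$ the unit normal $\bm n_e$ points out of $K^+$, and
$K^+\subset\overline\Omega_1$ if $e\subset\Gamma$. The jumps are
$[v]=v^+-v^-$ and $[\bm q]=(\bm q^+-\bm q^-)\cdot\bm n_e$. The numerical
traces are
\[
\bar v=\tfrac12(v^++v^-),\quad \bar q=\tfrac12(\bm q^++\bm q^-)\cdot\bm n_e
\quad\text{off }\Gamma,\qquad
\bar v=v^+,\quad \bar q=\bm q^-\cdot\bm n_e\quad\text{on }\Gamma.
\]
On $\partial\Omega$ we set $[v]=\bar v=v$, $[\bm q]=0$ and
$\bar q=\bm q\cdot\bm n$. On every interior face,
$(v^+\bm q^+-v^-\bm q^-)\cdot\bm n_e=[v]\bar q+\bar v[\bm q]$. Let
$\nabla_h$ and $\Div_h$ act elementwise. Integration by parts, in all of
$\Omega$ or in $\Omega_2$ only, gives three expressions for one form:
\begin{subequations}
\begin{align}
b(\bm q,v)&:=(\nabla_hv,\bm q)-\langle[v],\bar q\rangle\label{eq:b1}\\
&=-(v,\Div_h\bm q)+\langle\bar v,[\bm q]\rangle\label{eq:b2}\\
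&=(\nabla_hv,\bm q)_1-\langle[v],\bar q\rangle_1
-(v,\Div_h\bm q)_2+\langle\bar v,[\bm q]\rangle_2
-\langle\bar v,\bar q\rangle_\Gamma.\label{eq:b3}
\end{align}
\end{subequations}

\paragraph{DG finite element spaces.}
Fix $k\ge0$. The discontinuous spaces $V_h$ and $\bm Q_h$ have the shape
functions
\[
\mathcal P_{k+1}(K),\quad \mathcal P_k(K)^d\quad\text{in }\Omega_1,\qquad\qquad
\mathcal P_k(K),\quad \mathcal P_k(K)^d+\bm x\mathcal P_k(K)\quad\text{in }\Omega_2.
\]
The spaces $\check Q_h$ and $\check V_h$ consist of piecewise
polynomials on $\mathcal E_h$ of degree $k+1$ and $k$, respectively.
Functions in both spaces vanish on $\Gamma$, and those in $\check V_h$
vanish on $\partial\Omega$ as well.

\subsection{The dominant side}
Let $V=\{v\in H^1(\Omega_1):v=0\text{ on }\partial\Omega_1\setminus\Gamma\}$.
Continued by zero outside $\Omega$, a function $v\in V$ belongs to
$H^1(\mathbb R^d\setminus\overline\Omega_2)$. The extension theorem for
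this Lipschitz set gives a bounded linear extension
$v\mapsto\tilde v\in H_0^1(\Omega)$. For $\bm q\in H(\Div;\Omega_2)$ we
define
\begin{equation}\label{eq:gamma}
\gamma(v,\bm q)=(\bm q,\nabla\tilde v)_2+(\Div\bm q,\tilde v)_2.
\end{equation}
This is the pairing on $\Gamma$ of $v$ with the flux of $\bm q$ out of
$\Omega_2$. Any other extension of $v$ in $H^1_0(\Omega)$ gives the same
value.

We say that $\Omega_1$ \emph{dominates} for the weight $\alpha$ if there
are $\theta\in[0,1)$ and $C_0\ge0$ such that every $v\in V$ has an
extension $w\in H_0^1(\Omega)$ with
\begin{equation}\label{eq:dom}
\|\nabla w\|_{\alpha,2}\le\theta\|\nabla v\|_{\alpha,1}+C_0\|v\|_{0,\Omega_1}.
\end{equation}
This is the usual hypothesis of the T-coercivity theory
\cite{BCZ10,BCC12}. Multiplying \eqref{eq:model} by $-1$ exchanges the
two labels, so the dominant medium may be either one. Using $w$ in
\eqref{eq:gamma}, we obtain
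\begin{equation}\label{eq:key}
|\gamma(v,\bm q)|\le\big(\theta\|\nabla v\|_{\alpha,1}+C_0\|v\|_{0,\Omega_1}\big)\|\bm q\|_{c,2}
\qquad\text{if }\Div\bm q=0.
\end{equation}
The extension does not appear in \eqref{eq:key}, so it never has to be a
finite element function. This is why no mesh symmetry will be needed.

\begin{theorem}\label{thm:dom}
Let $\alpha=\alpha_iI$ in $\Omega_i$, with constants
$\alpha_1\ge\alpha_2>0$. Assume that
\begin{equation}\label{eq:apriori}
\|\nabla u\|_0\lesssim\sup_{v\in H_0^1(\Omega)}\frac{(\sigma\nabla u,\nabla v)}{\|\nabla v\|_0}+\|u\|_0
\qquad\forall u\in H_0^1(\Omega),
\end{equation}
as is the case when \eqref{eq:model} is well posed. Then $\Omega_1$
dominates.
\end{theorem}

For polygonal and polyhedral inclusions, this reflects the fact that the
essential spectrum of the Neumann--Poincar\'e operator is an interval
\cite{PP17,dLP23}. We give a direct proof that allows any dimension and
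contact with $\partial\Omega$. The idea of following the spectrum along
the radial frequency is taken from the Mellin analysis in \cite{dLP23}.

\begin{proof}
\emph{Step 1: localization.} Let $D$ be a polytopal set in a Euclidean
space or a unit sphere, divided into $D_1$ and $D_2$. For $s>0$ put
\[
e_i^s(v,w)=\alpha_i\int_{D_i}(\nabla v\cdot\nabla w+s\,vw),\qquad
e_i^s(v)=e_i^s(v,v),\qquad e^s=e_1^s+e_2^s.
\]
The \emph{minimal extension} of $v\in H_0^1(D)$ is the function
$w\in H_0^1(D)$ that minimizes $e_2^s$ subject to $w=v$ in $D_1$. Let
$\Lambda_D(s)\in[0,\infty]$ be the least constant such that
$e_2^s(w)\le\Lambda_D(s)e_1^s(v)$ for all $v$. It is zero if $D_1$ or
$D_2$ is empty. Passing from $s$ to $s'>s$ changes each $e_i^s(v)$ by a
factor between $1$ and $s'/s$. Hence $\Lambda_D$ is finite and
continuous once it is finite at one point. For a cone it is constant, by
scaling.

We claim that if $D$ is bounded and all its tangent cones have
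$\Lambda<1$, then $\Lambda_D(s)<1$ for large $s$. Near each point, $D$
coincides with its tangent cone. On the sphere this is true after
central projection, which is arbitrarily close to an isometry on a small
neighborhood. We can thus choose $\Lambda_*<1$ and a finite smooth
partition $\sum_j\chi_j^2=1$, both independent of $s$, such that each
$\chi_jv|_{D_1}$ has an extension $w_j$ to the $j$-th neighborhood,
vanishing on $\partial D$, with
$e_2^s(w_j)\le\Lambda_*e_1^s(\chi_jv)$. Then $w=\sum_j\chi_jw_j$ equals
$v$ in $D_1$. The product rule and the Cauchy--Schwarz inequality give
\[
e_2^s(w)\le(1+Cs^{-1/2})^2\sum_je_2^s(w_j),\qquad
\sum_je_1^s(\chi_jv)\le(1+Cs^{-1})\,e_1^s(v),
\]
which proves the claim. Since $\Lambda_\Omega(s)<1$ implies
\eqref{eq:dom}, it remains to treat the tangent cones of $\Omega$.

\emph{Step 2: an estimate on tangent cones.} Let $\mathcal C$ be the
tangent cone at $x\in\overline\Omega$. We shrink
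$u\in C_c^\infty(\mathcal C)$ towards $x$ and apply \eqref{eq:apriori}.
The $L^2$ term can then be absorbed. The test function may be multiplied
by a fixed cutoff that equals one near $x$, by the Poincar\'e
inequality. Scaling back, we find $\beta>0$ such that
\begin{equation}\label{eq:cone}
\beta\|\nabla u\|_\alpha\le\sup_{v\in C_c^\infty(\mathcal C)}
\frac{\int_{\mathcal C}\sigma\nabla u\cdot\nabla v}{\|\nabla v\|_\alpha},
\qquad \|\nabla u\|_\alpha^2=\int_{\mathcal C}\alpha|\nabla u|^2.
\end{equation}
This extends to all $u$ in the completion of $C_c^\infty(\mathcal C)$.

We now prove by induction on $n$: \emph{if a tangent cone, with its
subdivision, has the form $\mathcal C=\mathbb R^{d-n}\times D$ with
$D\subset\mathbb R^n$, then $\Lambda_D<1$.} The case $n=d$ completes the
proof. We may assume that $D_1$ and $D_2$ are nonempty.

For $n=1$ they are half-lines, and reflection gives
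$\Lambda_D\le\alpha_2/\alpha_1$. If $\alpha_1=\alpha_2$, any nonzero
$u\in H^1(\mathbb R^d)$ that is even across the interface and harmonic
on both sides would make the right-hand side of \eqref{eq:cone} vanish.
Such functions exist because $d\ge2$. Hence $\alpha_2<\alpha_1$.

\emph{Step 3: the cross-section.} Let $n\ge2$ and $G=D\cap S^{n-1}$. If
$G'$ is a tangent cone of $G$, then $\mathbb R^{d-n+1}\times G'$ is the
tangent cone of $\Omega$ at a point near $x$. The induction hypothesis
and Step~1 give
\begin{equation}\label{eq:large}
\Lambda_G(s)<1\qquad\text{for large }s.
\end{equation}
Use coordinates $(y,r,\omega)\in\mathbb R^{d-n}\times(0,\infty)\times G$.
The axis $r=0$ has zero capacity, so test functions may be assumed to
vanish near it. Let $\mathsf B$ be the Friedrichs operator of the form
$\int r^{n-1}|\nabla_{y,r}\varphi|^2\,dy\,dr$ in
$\mathcal H=L^2(r^{n-3}dy\,dr)$. Then
\begin{equation}\label{eq:sep}
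\int_{\mathcal C_i}|\nabla v|^2=\int_{G_i}\big(\|\nabla_\omega v\|_{\mathcal H}^2
+\|\mathsf B^{1/2}v\|_{\mathcal H}^2\big)\,d\omega.
\end{equation}
The substitution $r=\exp t$, $\varphi=r^{1-n/2}\psi$ turns $\mathsf B$
into $s_0-\partial_t^2-r^2\Delta_y$ on $L^2(dy\,dt)$, where
$s_0=(n-2)^2/4$. Cutting off $\cos(\xi t)$ on a long interval in $t$,
and then on a much larger ball in $y$, gives approximate eigenfunctions.
The spectrum of $\mathsf B$ is therefore $[s_0,\infty)$.

Fix $s>s_0$ and $g\in H_0^1(G)$. For $0<\epsilon<s$, take a unit vector
$\varphi$ in the spectral subspace of $\mathsf B$ for
$[s-\epsilon,s+\epsilon]$, and put $u=\varphi g$. For a test function
$v$, put $g'=(v,\varphi)_{\mathcal H}\in H_0^1(G)$. By \eqref{eq:sep},
\begin{gather*}
\|\nabla u\|_\alpha^2\ge\frac{s-\epsilon}{s}\,e^s(g),\qquad
e^s(g')\le\frac{s}{s-\epsilon}\|\nabla v\|_\alpha^2,\\
\int_{\mathcal C}\sigma\nabla u\cdot\nabla v=(e_1^s-e_2^s)(g,g')
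+\int_G\sigma g\,\big((\mathsf B-s)\varphi,v\big)_{\mathcal H}\,d\omega.
\end{gather*}
The last integral is at most
$\epsilon(s-\epsilon)^{-1/2}\|\alpha^{1/2}g\|_{0,G}\|\nabla v\|_\alpha$.
We insert these relations into \eqref{eq:cone} and let $\epsilon\to0$.
It follows that the self-adjoint operator representing $e_1^s-e_2^s$ in
the inner product $e^s$ on $H^1_0(G)$ has no spectrum in
$(-\beta,\beta)$.

The functions that vanish in $G_1$ form an eigenspace of this operator.
Its orthogonal complement is invariant and consists of the minimal
extensions. On the complement, the infimum of the Rayleigh quotient is
$(1-\Lambda_G(s))/(1+\Lambda_G(s))$, so this number lies in the
spectrum. Hence $|1-\Lambda_G(s)|\ge\beta$. By continuity and
\eqref{eq:large},
\begin{equation}\label{eq:alls}
\Lambda_G(s)\le1-\beta\qquad\forall s>s_0.
\end{equation}

\emph{Step 4: return to the cone.} On $D$, the energies $e_i^1$ separate
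as in \eqref{eq:sep}. The radial operator now has the form
$\int r^{n-1}(|\varphi'|^2+\varphi^2)\,dr$ in $L^2(r^{n-3}dr)$. By the
spectral theorem, it acts as multiplication by a function $s(\zeta)>s_0$
on some space $L^2(\nu)$. This identifies $H_0^1(D)$ with the measurable
families $g(\zeta)\in H_0^1(G)$ of finite total energy, in such a way
that $e_i^1(v)=\int e_i^{s(\zeta)}(g(\zeta))\,d\nu$ for $i=1,2$. Replace
each $g(\zeta)$ by its minimal extension, which depends continuously on
$s(\zeta)$ and $g(\zeta)$. Then \eqref{eq:alls} gives
$\Lambda_D\le1-\beta$.
\end{proof}

\section{A Four Field Formulation with Two Regimes}
With $\bm p=-\sigma\nabla u$, problem \eqref{eq:model} becomes
\[
\sigma^{-1}\bm p+\nabla u=0,\qquad -\Div\bm p+\kappa u=-f.
\]
Following \cite{HWX}, we approximate the traces of $u$ and
$\bm p\cdot\bm n_e$ by $\bar u_h+\check u_h$ and $\bar p_h+\check p_h$.
The method seeks
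$(\bm p_h,\check p_h,u_h,\check u_h)\in\bm Q_h\times\check Q_h\times V_h\times\check V_h$
such that
\begin{equation}\label{eq:XG}
\left\{
\begin{aligned}
(\sigma^{-1}\bm p_h,\bm q)+b(\bm q,u_h)+\langle\check u_h,[\bm q]\rangle&=0
&&\forall\bm q\in\bm Q_h,\\
b(\bm p_h,v)-\langle\check p_h,[v]\rangle+(\kappa u_h,v)&=-(f,v)&&\forall v\in V_h,\\
\langle\tau^{-1}\check p_h-[u_h],\check q\rangle&=0&&\forall\check q\in\check Q_h,\\
\langle[\bm p_h]-\eta^{-1}\check u_h,\check v\rangle&=0&&\forall\check v\in\check V_h.
\end{aligned}\right.
\end{equation}
For $0<\rho\le1$, we choose the gradient-based parameters in $\Omega_1$
and the divergence-based ones in $\Omega_2$:
\begin{equation}\label{eq:param}
\tau=\eta^{-1}=(\rho h)^{-1}\quad\text{on }\mathcal E_h^1,\qquad
\eta=\tau^{-1}=(\rho h)^{-1}\quad\text{on }\mathcal E_h^2.
\end{equation}
Nothing is penalized on $\Gamma$.

\paragraph{Compact form.}
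The last two equations give $\check p_h=\tau[u_h]$ and
$\check u_h=\eta[\bm p_h]$ off $\Gamma$. Write $x=(u,\bm p)$,
$y=(v,\bm q)$ and $X_h=V_h\times\bm Q_h$. Then \eqref{eq:XG} is
equivalent to finding $x_h^\rho\in X_h$ with
\begin{equation}\label{eq:compact}
A_\rho(x_h^\rho,y):=(A+\rho^{-1}S+\rho S')(x_h^\rho,y)=-(f,v)\qquad\forall y\in X_h,
\end{equation}
where the three symmetric forms are
\begin{align*}
A(x,y)&=(\sigma^{-1}\bm p,\bm q)+b(\bm q,u)+b(\bm p,v)+(\kappa u,v),\\
S(x,y)&=-\langle h^{-1}[u],[v]\rangle_1+\langle h^{-1}[\bm p],[\bm q]\rangle_2,\\
S'(x,y)&=\langle h[\bm p],[\bm q]\rangle_1-\langle h[u],[v]\rangle_2.
\end{align*}

\paragraph{The conforming subspace.}
Set
\[
|x|_S^2=\langle h^{-1}[u],[u]\rangle_1+\langle h^{-1}[\bm p],[\bm p]\rangle_2,
\qquad X_h^c=\{x\in X_h:|x|_S=0\}.
\]
Let $Y=V\times L^2(\Omega_2)\times H(\Div;\Omega_2)$ carry its natural
norm. We write its elements as $(u,\bm p)$ too, with $u$ defined in
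$\Omega$ and $\bm p$ in $\Omega_2$. In $\gamma(u,\cdot)$ and $\tilde u$,
only $u|_{\Omega_1}$ is used. On $Y$ we define
\begin{equation}\label{eq:B}
\begin{aligned}
B(x,y)={}&(\alpha\nabla u,\nabla v)_1+(c\bm p,\bm q)_2-\gamma(u,\bm q)-\gamma(v,\bm p)\\
&+(u,\Div\bm q)_2+(v,\Div\bm p)_2-(\kappa u,v).
\end{aligned}
\end{equation}
By \eqref{eq:b3},
\begin{equation}\label{eq:AB}
A(x,y)=\big(c(\bm p+\alpha\nabla u),\bm q+\alpha\nabla v\big)_1-B(x,y)
\qquad\forall x,y\in X_h^c.
\end{equation}

\begin{lemma}\label{lem:equiv}
A pair $x\in Y$ satisfies $B(x,y)=(f,v)$ for all $y\in Y$ if and only if
$u\in H_0^1(\Omega)$ solves \eqref{eq:model} and $\bm p=\alpha\nabla u$
in $\Omega_2$.
\end{lemma}
\begin{proof}
The equations with $y=(0,\bm q)$ read
$(u-\tilde u,\Div\bm q)_2=(\nabla\tilde u-c\bm p,\bm q)_2$. They hold
for all $\bm q\in H(\Div;\Omega_2)$ exactly when
$u-\tilde u\in H_0^1(\Omega_2)$ and $\nabla u=c\bm p$ in $\Omega_2$.
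Given this, the equations with $y=(v,0)$ and $v\in H_0^1(\Omega)$ are
the weak form of \eqref{eq:model}. Such $v$ are dense in
$V\times L^2(\Omega_2)$.
\end{proof}

\section{Unified Analysis of the Formulation}
In this section and the next, we assume that \eqref{eq:model} is well
posed and that $\Omega_1$ dominates. For constants
$\alpha_1\ge\alpha_2$, the second assumption follows from the first by
Theorem~\ref{thm:dom}.

\subsection{Inf-sup condition on the conforming subspace}
Let $Y_h=V_h^c\times W_h\times\bm Q_h^c\subset Y$ be finite dimensional.
The \emph{primal--mixed method} seeks $x_h^0=(u_h^0,\bm p_h^0)\in Y_h$
such that
\begin{equation}\label{eq:PM}
B(x_h^0,y)=(f,v)\qquad\forall y\in Y_h.
\end{equation}

\begin{theorem}\label{thm:conf}
Suppose that the spaces satisfy the following conditions.
\begin{enumerate}
\item[(a)] $\Div\bm Q_h^c=W_h$.
\item[(b)] For every $y\in Y$, $\inf_{y_h\in Y_h}\|y-y_h\|_Y\to0$ as $h\to0$.
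\item[(c)] For every $\bm q\in H^1(\Omega_2)^d$ with $\Div\bm q\in W_h$,
there is $\bm q_h\in\bm Q_h^c$ with $\Div\bm q_h=\Div\bm q$ and
$\|\bm q-\bm q_h\|_{0,\Omega_2}\le\delta_h\|\bm q\|_{1,\Omega_2}$. Here
$\delta_h$ is bounded and tends to zero with $h$.
\end{enumerate}
Then the following statements hold.
\begin{enumerate}
\item There is $h_0>0$ such that, for $h\le h_0$,
\begin{equation}\label{eq:infsupB}
\|x\|_Y\lesssim\sup_{y\in Y_h}\frac{B(x,y)}{\|y\|_Y}\qquad\forall x\in Y_h.
\end{equation}
\item For $h\le h_0$, the solution of \eqref{eq:PM} and the exact
solution $x$ satisfy
\begin{equation}\label{eq:cea}
\|x-x_h^0\|_Y\lesssim E_h(x):=\inf_{y\in Y_h}\|x-y\|_Y.
\end{equation}
\item If $C_0=0$ and $\kappa=0$, no restriction on $h$ is needed. If
also $f|_{\Omega_2}\in W_h$, then condition (a) alone gives
\[
\|\nabla(u-u_h^0)\|_{\alpha,1}^2+\|\bm p-\bm p_h^0\|_{c,2}^2
\le\frac{1+\theta}{1-\theta}
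\min_{\substack{v\in V_h^c,\ \bm q\in\bm Q_h^c\\ \Div\bm q=f}}
\big(\|\nabla(u-v)\|_{\alpha,1}^2+\|\bm p-\bm q\|_{c,2}^2\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: a G\aa rding inequality.} Let $a$ be the form on
$V\times H(\Div;\Omega_2)$ given by the first line of \eqref{eq:B}. Put
$N(v,\bm q)=\|\nabla v\|_{\alpha,1}^2+\|\bm q\|_{c,2}^2$. For
$\Div\bm q=0$, inequality \eqref{eq:key} gives
\begin{equation}\label{eq:coer}
\big|a((v,\bm q),(v,\bm q))-N(v,\bm q)\big|\le\theta N(v,\bm q)
+2C_0\|v\|_{0,\Omega_1}\|\bm q\|_{c,2}.
\end{equation}
With $L=1+2C_0^2/(1-\theta)$, the form $a+L(u,v)_1$ is therefore
coercive on the pairs with $\Div\bm q=0$. By (a), these pairs include
the discrete kernel of the divergence.

Let $R:L^2(\Omega_2)\to H^1(\Omega_2)^d$ be a bounded linear right
inverse of the divergence, for instance the gradient of the Newtonian
potential. For $g\in W_h$, condition (c) applied to $Rg$ gives
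$R_hg\in\bm Q_h^c$ with
\begin{equation}\label{eq:Rh}
\Div R_hg=g,\qquad
\|R_hg\|_{0,\Omega_2}\le\|Rg\|_{0,\Omega_2}+C\delta_h\|g\|_{0,\Omega_2}.
\end{equation}
Brezzi's theorem \cite{BBF13} now shows that $B+L(u,v)_1+(\kappa u,v)$
is uniformly stable on $Y_h$. Hence
\begin{equation}\label{eq:garding}
\|x\|_Y\lesssim\sup_{y\in Y_h}\frac{B(x,y)}{\|y\|_Y}+\|u\|_0\qquad\forall x\in Y_h.
\end{equation}

\emph{Step 2: compactness.} Let $x_h\in Y_h$ tend to zero weakly in $Y$
along a sequence $h\to0$. Suppose also that
\[
\sup_{\bm q\in\bm Q_h^c}\frac{B(x_h,(0,\bm q))}{\|(0,\bm q)\|_Y}\to0.
\]
We claim that $\|u_h\|_0\to0$. Rellich's theorem gives
$\|\tilde u_h\|_0\to0$, which settles the claim in $\Omega_1$. Let
$\bm r_h=R_h(u_h|_{\Omega_2})$. Since $R$ is compact into $L^2$,
\eqref{eq:Rh} shows that $\|\bm r_h\|_{0,\Omega_2}\to0$, while
$\Div\bm r_h$ stays bounded. By \eqref{eq:gamma} and \eqref{eq:B},
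\[
\|u_h\|_{0,\Omega_2}^2=B(x_h,(0,\bm r_h))
+(\nabla\tilde u_h-c\bm p_h,\bm r_h)_2+(u_h,\tilde u_h)_2\to0.
\]

\emph{Step 3: conclusion.} If the first statement fails, there are
$h\to0$ and $x_h\in Y_h$ with $\|x_h\|_Y=1$ for which the supremum in
\eqref{eq:infsupB} tends to zero. By (b), every weak limit $x$ satisfies
$B(x,\cdot)=0$ on $Y$, so $x=0$ by Lemma~\ref{lem:equiv}. Step~2 and
\eqref{eq:garding} then give $\|x_h\|_Y\to0$, a contradiction. Estimate
\eqref{eq:cea} follows from \eqref{eq:infsupB} and Galerkin
orthogonality.

If $C_0=0$, then \eqref{eq:dom} and the Poincar\'e inequality for $w$
give $\|v\|_{0,\Omega_1}\lesssim\|\nabla v\|_{\alpha,1}$, so we may take
$L=0$. For $\kappa=0$, Step~1 then proves \eqref{eq:infsupB} for all
$h$, and (a) alone ensures unique solvability. If
$f|_{\Omega_2}\in W_h$, then $\Div\bm p_h^0=\Div\bm p=f$ in $\Omega_2$.
The error is $a$-orthogonal to the discrete pairs with $\Div\bm q=0$, so
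it is minimal in the norm induced by $a$. The last estimate follows from
\eqref{eq:coer}.
\end{proof}

\begin{remark}\label{rem:spaces}
Conditions (a)--(c) hold, with $\delta_h\lesssim h$, for Lagrange
elements in $\Omega_1$ and Raviart--Thomas elements in $\Omega_2$ on
shape-regular meshes \cite{BBF13}. The two meshes and the two degrees
may be unrelated. Since Step~3 applies to any sequence of such meshes,
$h_0$ and the constants depend on the meshes only through their shape
regularity.
\end{remark}

\subsection{Uniform inf-sup condition}
For the four field formulation we use the norms
\begin{align*}
\|x\|_h^2&=\|u\|_0^2+\|\bm p\|_0^2+\|\nabla_hu\|_{0,\Omega_1}^2
+\|\Div_h\bm p\|_{0,\Omega_2}^2+|x|_S^2,\\
\|x\|_{\rho,h}^2&=\|x\|_h^2+\rho^{-1}|x|_S^2.
\end{align*}
Given $y=(v,\bm q)\in X_h$, we average the nodal values of $v$ in
$\Omega_1$ and set them to zero on the faces in $\partial\Omega$. We
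also average the normal moments of $\bm q$ on the interior faces of
$\Omega_2$. This defines $y^c\in X_h^c$. The difference
$y-y^c=(w,\bm r)$ has $\bar r=0$ on $\Gamma$. By scaling
(cf.\ \cite{KP03}) and inverse inequalities,
\begin{equation}\label{eq:avg}
\|h^{-1}w\|_0+\|h^{-1}\bm r\|_0+\|y-y^c\|_h\lesssim|y|_S.
\end{equation}

\begin{theorem}\label{thm:XG}
Let $\alpha$ be constant on each element, and choose $\tau$ and $\eta$
by \eqref{eq:param}. There are $h_0,\rho_0>0$ such that, for $h\le h_0$
and $0<\rho\le\rho_0$,
\begin{equation}\label{eq:infsupA}
\|x\|_{\rho,h}\lesssim m(x):=\sup_{y\in X_h}\frac{A_\rho(x,y)}{\|y\|_{\rho,h}}
\qquad\forall x\in X_h.
\end{equation}
In particular, \eqref{eq:XG} has a unique solution, and
\[
\|x_h^\rho\|_{\rho,h}^2+\langle\tau^{-1}\check p_h,\check p_h\rangle
+\langle\eta^{-1}\check u_h,\check u_h\rangle\lesssim\|f\|_0^2.
\]
\end{theorem}

\begin{proof}
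We first check that $A$ and $S'$ are bounded in $\|\cdot\|_h$. For $S'$
and for the first four terms of \eqref{eq:b3}, this follows from the
discrete trace inequality. For the interface term, \eqref{eq:avg} gives
\[
|\langle\bar v,\bar q\rangle_\Gamma|\le|\gamma(v-w,\bm q-\bm r)|
+|\langle\bar w,\bar q\rangle_\Gamma|\lesssim\|(v,0)\|_h\,\|(0,\bm q)\|_h.
\]

Next, $\alpha\nabla u$ is elementwise of degree $k$ in $\Omega_1$. We
may thus use $\bm p+\alpha\nabla u$ as an independent variable there.
By \eqref{eq:AB}, Theorem~\ref{thm:conf} and Remark~\ref{rem:spaces},
the form $A$ is uniformly stable on $X_h^c$. We apply this to $x^c$.
Since $S(\cdot,y)=0$ for $y\in X_h^c$, estimate \eqref{eq:avg} yields
\begin{equation}\label{eq:step}
\|x\|_h\lesssim\sup_{y\in X_h^c}\frac{A_\rho(x,y)}{\|y\|_h}+|x|_S+\rho\|x\|_h.
\end{equation}
The last term is absorbed for small $\rho$.

Finally, let $x^*=-x$ in $\Omega_1$ and $x^*=x$ in $\Omega_2$. Then
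$x^*$ has the same norms as $x$, and $S(x,x^*)=|x|_S^2$. Therefore
$\rho^{-1}|x|_S^2\le A_\rho(x,x^*)+C\|x\|_h^2$. Together with
\eqref{eq:step} and $|x|_S^2\le\rho\|x\|_{\rho,h}^2$, this gives
\[
\|x\|_{\rho,h}^2\le m(x)\|x\|_{\rho,h}+C\big(m(x)^2+\rho\|x\|_{\rho,h}^2\big).
\]
Taking $\rho_0\le1/(2C)$ proves \eqref{eq:infsupA}. The bound for the
corrections follows from $\check p_h=\tau[u_h]$,
$\check u_h=\eta[\bm p_h]$ and the discrete trace inequality.
\end{proof}

\section{The Limiting Case and Error Estimates}
Solutions of \eqref{eq:model} can be very singular near the critical
contrasts, so the error analysis should not use traces of $\nabla u$. We
compare \eqref{eq:XG} with its limit and estimate the difference by
residuals, in the spirit of \cite{Gudi10}.

Let $x_h^0$ solve \eqref{eq:PM} with Lagrange elements of degree $k+1$
and Raviart--Thomas elements of index $k$ on $\mathcal T_h$. We complete
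it by $\bm p_h^0=-\alpha\nabla u_h^0$ in $\Omega_1$. Let
$x=(u,-\sigma\nabla u)$ be the exact solution, whose jumps are zero. Put
$\operatorname{osc}_h=\|h(I-\Pi_k)\Div\bm p\|_0$, where $\Pi_k$ is the
elementwise $L^2$ projection onto $\mathcal P_k$.

\begin{theorem}\label{thm:limit}
Under the assumptions of Theorem~\ref{thm:XG},
\begin{align}
\|x_h^\rho-x_h^0\|_h&\lesssim\rho\,\big(E_h(x)+\operatorname{osc}_h\big),\label{eq:lim}\\
\|x-x_h^\rho\|_{\rho,h}&\lesssim E_h(x)+\rho^{1/2}\operatorname{osc}_h.\label{eq:err}
\end{align}
If $u\in H^{k+2}(\Omega_i)$ for $i=1,2$ and
$\Div\bm p\in H^{k+1}(\Omega_2)$, the error in \eqref{eq:err} is
$O(h^{k+1})$.
\end{theorem}

\begin{proof}
By \eqref{eq:AB}, $A(x_h^0,y)=-(f,v)$ for $y\in X_h^c$. Define the
element residuals
\[
g=f+\kappa u_h^0-\Div_h\bm p_h^0,\qquad
\bm s=\sigma^{-1}\bm p_h^0+\nabla_hu_h^0.
\]
For $y\in X_h$ with $y-y^c=(w,\bm r)$, formulas \eqref{eq:b1} and
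\eqref{eq:b2} give
\begin{equation}\label{eq:res}
A_\rho(x_h^\rho-x_h^0,y)=-(g,w)-\langle\bar w,[\bm p_h^0]\rangle
-(\bm s,\bm r)+\langle[u_h^0],\bar r\rangle-\rho S'(x_h^0,y).
\end{equation}
By \eqref{eq:avg}, the right-hand side is bounded by
$C\xi\,(|y|_S+\rho\|y\|_h)$, where
\[
\xi^2=\|hg\|_0^2+\langle h[\bm p_h^0],[\bm p_h^0]\rangle
+\|h\bm s\|_0^2+\langle h[u_h^0],[u_h^0]\rangle.
\]
We claim that
\begin{equation}\label{eq:eff}
\xi\lesssim\|u-u_h^0\|_0+\|\bm p-\bm p_h^0\|_0+\operatorname{osc}_h
\lesssim E_h(x)+\operatorname{osc}_h.
\end{equation}
The second inequality follows from \eqref{eq:cea}. Since
$g=\Div_h(\bm p-\bm p_h^0)-\kappa(u-u_h^0)$ and
$\bm p\in H(\Div;\Omega)$, the bound for the first two terms of $\xi$ is
the standard efficiency estimate by element and face bubbles
\cite{Ver13}. On each element,
$\bm s=-\sigma^{-1}(\bm p-\bm p_h^0)-\nabla(u-u_h^0)$ is a polynomial.
Testing with $\bm s$ times the element bubble and integrating by parts,
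we obtain
\[
\|h\bm s\|_{0,K}\lesssim\|h(\bm p-\bm p_h^0)\|_{0,K}+\|u-u_h^0\|_{0,K}.
\]
The same bound then holds for $\|h\nabla(u-u_h^0)\|_{0,K}$, and the
trace inequality bounds the last term of $\xi$. This proves
\eqref{eq:eff}.

Theorem~\ref{thm:XG} now gives
$\|x_h^\rho-x_h^0\|_{\rho,h}\lesssim\rho^{1/2}\xi$, and \eqref{eq:err}
follows with \eqref{eq:cea}. In particular,
$|x_h^\rho-x_h^0|_S\lesssim\rho\,\xi$. For $y\in X_h^c$ only the last
term of \eqref{eq:res} remains, so \eqref{eq:step} yields
\eqref{eq:lim}. The rate follows from interpolation estimates.
\end{proof}

\section{Analysis of Related Problems}
We now apply the limiting method to three problems in which an unstable
discretization produces spurious modes.

\subsection{Eigenvalues}
Consider $-\Div(\sigma\nabla u)-\kappa u=\lambda u$ with
$u\in H_0^1(\Omega)$, and its discretization
\begin{equation}\label{eq:eig}
B(x_h,y)=\lambda_h(u_h,v)\qquad\forall y\in Y_h.
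\end{equation}
Let $T:f\mapsto u$ and $T_h:f\mapsto u_h^0$ be the solution operators of
\eqref{eq:model} and \eqref{eq:PM}. Both are compact and self-adjoint on
$L^2(\Omega)$. Their nonzero eigenvalues are $1/\lambda$ and
$1/\lambda_h$.

\begin{theorem}\label{thm:eig}
Under the assumptions of Theorem~\ref{thm:conf}, $\|T-T_h\|\to0$ in the
operator norm of $L^2(\Omega)$. Thus the eigenvalues of \eqref{eq:eig}
are real, and on bounded intervals they converge with the correct
multiplicities and without spurious values. The discrete eigenvalues
that approximate $\lambda$ satisfy
$|\lambda-\lambda_h|\le C_\lambda\sup E_h(x)^2$, where the supremum is
over the eigenfunctions for $\lambda$ with $\|u\|_0=1$.
\end{theorem}

\begin{proof}
It suffices to show that $(T-T_h)f_h\to0$ whenever $f_h\to f$ weakly in
$L^2(\Omega)$. We have $(T-T_h)f\to0$ by \eqref{eq:cea}, and
$T(f_h-f)\to0$ by compactness. The discrete solutions for the data
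$f_h-f$ are bounded in $Y$. Their weak limits solve the homogeneous
problem and hence vanish. Step~2 in the proof of Theorem~\ref{thm:conf}
gives $T_h(f_h-f)\to0$.

By spectral approximation theory \cite{BO91}, the eigenvalue error is
bounded by a multiple of the supremum of
$|((T-T_h)f,g)|+\|(T-T_h)f\|_0^2$ over normalized eigenfunctions $f$ and
$g$. Denote the exact and discrete solutions for the datum $f$ by $x^f$
and $x_h^f$. Then $((T-T_h)f,g)=B(x^f-x_h^f,x^g-x_h^g)$, and
\eqref{eq:cea} completes the proof.
\end{proof}

\subsection{Plasmonic eigenvalues}
Here the unknown is the contrast itself, and no dominance is assumed. We
look for $\lambda>0$ and $0\ne u\in H_0^1(\Omega)$ such that
\begin{equation}\label{eq:plasmon}
\lambda(\alpha\nabla u,\nabla v)_1=(\alpha\nabla u,\nabla v)_2
\qquad\forall v\in H_0^1(\Omega).
\end{equation}
Let $Z$ and $Z_h$ be the divergence-free subspaces of $H(\Div;\Omega_2)$
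and $\bm Q_h^c$. For $v\in V$, let $Pv=\alpha\nabla w|_{\Omega_2}\in Z$,
where $w$ is the extension of $v$ with least energy in $\Omega_2$. Then
$\gamma(v,\bm q)=(cPv,\bm q)_2$ for all $\bm q\in Z$. Let $P_hv$ be the
projection of $Pv$ onto $Z_h$ in the inner product $(c\,\cdot,\cdot)_2$.
After elimination of the unknowns in $\Omega_2$, problem
\eqref{eq:plasmon} and its primal--mixed discretization become
\[
\lambda(\alpha\nabla u,\nabla v)_1=(cPu,Pv)_2\quad\text{on }V,\qquad
\lambda_h(\alpha\nabla u_h,\nabla v)_1=(cP_hu_h,P_hv)_2\quad\text{on }V_h^c.
\]
With the convention $0/0=0$, their max--min values in $[0,\infty]$ are
\[
\lambda_j=\sup_{\substack{U\subset V\\\dim U=j}}\ \inf_{0\ne v\in U}
\frac{\|Pv\|_{c,2}^2}{\|\nabla v\|_{\alpha,1}^2},\qquad
\lambda_{j,h}=\sup_{\substack{U\subset V_h^c\\\dim U=j}}\ \inf_{0\ne v\in U}
\frac{\|P_hv\|_{c,2}^2}{\|\nabla v\|_{\alpha,1}^2}.
\]
The $\lambda_j$ decrease to the top $\lambda_\infty$ of the essential
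spectrum. Those in $(\lambda_\infty,\infty)$ are exactly the eigenvalues
of \eqref{eq:plasmon} in that interval. Infinite values come from
locally constant functions in $V$.

\begin{theorem}\label{thm:plasmon}
For any spaces satisfying condition (a) of Theorem~\ref{thm:conf},
\[
\lambda_{j,h}\le\lambda_j\qquad\text{for all }j\le\dim V_h^c.
\]
If (b) and (c) hold as well, then $\lambda_{j,h}\to\lambda_j$ for every
$j$. In particular, there is no spectral pollution in
$(\lambda_\infty,\infty)$.
\end{theorem}

\begin{proof}
The inequality follows from $V_h^c\subset V$ and
$\|P_hv\|_{c,2}\le\|Pv\|_{c,2}$.

For $\bm q\in Z$, choose $\bm q_h\to\bm q$ in $H(\Div;\Omega_2)$ by (b).
Then $\bm q_h-R_h\Div\bm q_h\in Z_h$ also tends to $\bm q$. Hence
$P_hv_h\to Pv$ whenever $v_h\to v$ in $V$. For $0<t<\lambda_j$, the form
$\|Pv\|_{c,2}^2-t\|\nabla v\|_{\alpha,1}^2$ is positive definite on some
$j$-dimensional subspace. Approximate a basis of this subspace in
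$V_h^c$. The matrix of the discrete form converges, so it is positive
definite for small $h$. Thus $\lambda_{j,h}\ge t$.
\end{proof}

Exchanging $\Omega_1$ and $\Omega_2$ replaces $\lambda$ by $1/\lambda$.
This gives convergent upper bounds for the positive eigenvalues on the
other side of the critical set.

\subsection{Maxwell equations}
Let $d=3$. We absorb the nonzero frequency into the coefficients and a
factor $\mathrm i$ into the magnetic field. The time-harmonic Maxwell
system then reads
\begin{equation}\label{eq:maxwell}
\curl\bm E=\mu\bm H,\quad\curl\bm H=\varepsilon\bm E+\bm J\quad\text{in }\Omega,
\qquad\bm E\times\bm n=0\quad\text{on }\partial\Omega,
\end{equation}
with $\bm J\in L^2(\Omega)^3$. The matrix fields $\varepsilon$ and $\mu$
are real, symmetric and bounded. On each $\Omega_i$ they are uniformly
definite, with signs $s_i^\varepsilon$ and $s_i^\mu$. See \cite{BCC14}
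for the continuous theory.

Let $\bm U_1$ consist of the fields on $\Omega_1$ whose continuation by
zero outside $\Omega$ lies in
$H(\curl;\mathbb R^3\setminus\overline\Omega_2)$. As for $V$, there is a
bounded linear extension $\bm F\mapsto\tilde{\bm F}\in H_0(\curl;\Omega)$.
Let $\bm U=\bm U_1\times H(\curl;\Omega_2)$. The interface pairing
\[
\gamma_\times(\bm F,\bm G)=(\curl\tilde{\bm F},\bm G)_2-(\tilde{\bm F},\curl\bm G)_2
\]
does not depend on the extension. We keep $\bm E$ in $\Omega_1$ and
$\bm H$ in $\Omega_2$. For $x=(\bm E,\bm H)$ and $y=(\bm F,\bm G)$ in
$\bm U$, set
\begin{align*}
M(x,y)={}&(\mu^{-1}\curl\bm E,\curl\bm F)_1-(\varepsilon\bm E,\bm F)_1
+\gamma_\times(\bm F,\bm H)\\
&+(\varepsilon^{-1}\curl\bm H,\curl\bm G)_2-(\mu\bm H,\bm G)_2
+\gamma_\times(\bm E,\bm G).
\end{align*}
Problem \eqref{eq:maxwell} is equivalent to
\begin{equation}\label{eq:EH}
M(x,y)=(\bm J,\bm F)_1+(\varepsilon^{-1}\bm J,\curl\bm G)_2\qquad\forall y\in\bm U.
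\end{equation}
To see this, complete $x$ by $\bm H=\mu^{-1}\curl\bm E$ in $\Omega_1$
and $\bm E=\varepsilon^{-1}(\curl\bm H-\bm J)$ in $\Omega_2$. By Green's
formula in $\Omega$, equation \eqref{eq:EH} then states that
$(\bm H,\curl\bm F)=(\varepsilon\bm E+\bm J,\bm F)$ for all
$\bm F\in H_0(\curl;\Omega)$ and that
$(\bm E,\curl\bm G)=(\mu\bm H,\bm G)$ for all $\bm G\in H(\curl;\Omega)$.

Let $\bm U_h\subset\bm U$ be the product of first-kind N\'ed\'elec
spaces of fixed degrees on shape-regular tetrahedral meshes of
$\Omega_1$ and $\Omega_2$. The meshes need not match.

\begin{theorem}\label{thm:max}
Suppose that the following conditions hold, with some $\theta<1$ and
$C_0\ge0$.
\begin{enumerate}
\item[(a)] Either $s_1^\varepsilon=s_2^\varepsilon$, or \eqref{eq:dom}
holds for the weight $|\varepsilon|$.
\item[(b)] Either $s_1^\mu=s_2^\mu$, or every $\psi\in H^1(\Omega_2)$
has an extension $w\in H^1(\Omega)$ with
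$\|\nabla w\|_{|\mu|,1}\le\theta\|\nabla\psi\|_{|\mu|,2}+C_0\|\psi\|_{0,\Omega_2}$.
\item[(c)] For $\bm J=0$, problem \eqref{eq:maxwell} has only the zero
solution.
\end{enumerate}
Then \eqref{eq:EH} has a unique solution $x$. There is $h_0>0$ such
that, for $h\le h_0$, its Galerkin approximation $x_h\in\bm U_h$ exists,
is unique and satisfies
\[
\|x-x_h\|_{\bm U}\lesssim\inf_{y\in\bm U_h}\|x-y\|_{\bm U}.
\]
\end{theorem}

\begin{proof}
We combine the argument behind \eqref{eq:key} with the usual change of
sign on gradients (cf.\ \cite{Buf05}). The regular decomposition on
Lipschitz domains \cite{Hip02,HP20} gives
\[
\tilde{\bm E}=\nabla\phi+\bm z,\qquad\bm H=\nabla\psi+\bm\zeta,
\]
where $(\phi,\bm z)\in H_0^1(\Omega)^4$ and
$(\psi,\bm\zeta)\in H^1(\Omega_2)^4$ depend linearly and boundedly on
$x\in\bm U$. Let $|x|_0$ be the sum of the $L^2$ norms of these four
functions. It tends to zero along weakly null sequences. Define
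\[
\mathsf Tx=\big(s_1^\mu\bm z-s_1^\varepsilon\nabla\phi,\
s_2^\varepsilon\bm\zeta-s_2^\mu\nabla\psi\big)\in\bm U.
\]
We have $\gamma_\times(\nabla\phi,\nabla\psi)=0$ and
$|\gamma_\times(\bm z,\bm\zeta)|\lesssim\|x\|_{\bm U}|x|_0$. Therefore
\begin{align*}
M(x,\mathsf Tx)={}&\|\nabla\phi\|_{|\varepsilon|,1}^2+\|\curl\bm H\|_{|\varepsilon|^{-1},2}^2
+(s_2^\varepsilon-s_1^\varepsilon)\,\gamma_\times(\nabla\phi,\bm\zeta)\\
&+\|\nabla\psi\|_{|\mu|,2}^2+\|\curl\bm E\|_{|\mu|^{-1},1}^2
+(s_1^\mu-s_2^\mu)\,\gamma_\times(\bm z,\nabla\psi)
+O(\|x\|_{\bm U}|x|_0).
\end{align*}
If a coefficient keeps its sign, the corresponding interface term
vanishes. Otherwise let $w$ and $w'$ be the extensions of
$\phi|_{\Omega_1}$ and $\psi$ given by (a) and (b). Then
\begin{align*}
\gamma_\times(\nabla\phi,\bm\zeta)&=-(\nabla w,\curl\bm H)_2,\\
\gamma_\times(\bm z,\nabla\psi)&=(\curl\bm z,\nabla w')_2=-(\curl\bm E,\nabla w')_1.
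\end{align*}
Each interface term is thus at most $\theta$ times the sum of the two
squares that precede it, up to $O(\|x\|_{\bm U}|x|_0)$. By Young's
inequality,
\begin{equation}\label{eq:gardM}
\|x\|_{\bm U}^2\lesssim|M(x,\mathsf Tx)|+|x|_0^2\qquad\forall x\in\bm U.
\end{equation}

Now let $x\in\bm U_h$. The $H^1$ fields $\bm z|_{\Omega_1}$ and
$\bm\zeta$ have the same curls as discrete fields. Their canonical
N\'ed\'elec interpolants are therefore well defined, have the same curls
again, and differ from them by $O(h\|x\|_{\bm U})$ in $L^2$
\cite[Section~5.5]{Monk03}. In the formula for $\mathsf Tx$, write
$\nabla\phi=\bm E-\bm z$ and $\nabla\psi=\bm H-\bm\zeta$, and then
replace $\bm z$ and $\bm\zeta$ by their interpolants. This gives
$\mathsf T_hx\in\bm U_h$ with
$\|\mathsf Tx-\mathsf T_hx\|_{\bm U}\lesssim h\|x\|_{\bm U}$. For small
$h$, \eqref{eq:gardM} yields
\[
\|x\|_{\bm U}\lesssim\sup_{y\in\bm U_h}\frac{M(x,y)}{\|y\|_{\bm U}}+|x|_0
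\qquad\forall x\in\bm U_h.
\]

Suppose that the supremum tends to zero along a sequence of unit vectors
$x_h\in\bm U_h$ with $h\to0$. Every element of $\bm U$ can be
approximated from $\bm U_h$, so each weak limit solves the homogeneous
problem and vanishes by (c). Then $|x_h|_0\to0$, a contradiction. This
proves the discrete inf-sup condition. The same argument applied to
\eqref{eq:gardM} proves it on $\bm U$. As $M$ is symmetric, both
problems are uniquely solvable, and quasi-optimality follows from
Galerkin orthogonality.
\end{proof}

\begin{corollary}\label{cor:max}
Let $\mu$ be positive definite. Let $\varepsilon$ take scalar constant
values $\varepsilon_1$ and $\varepsilon_2$ of opposite sign, numbered so
that $|\varepsilon_1|\ge|\varepsilon_2|$. If
$\curl\mu^{-1}\curl-\varepsilon$ is an isomorphism from
$H_0(\curl;\Omega)$ to its dual, the conclusions of
Theorem~\ref{thm:max} hold.
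\end{corollary}

\begin{proof}
Only (a) needs to be checked. Apply the operator to $\nabla u$ with
$u\in H_0^1(\Omega)$, and use the regular decomposition of the test
field. This gives
\[
\|\nabla u\|_0\lesssim\sup_{v\in H_0^1(\Omega)}
\frac{(\varepsilon\nabla u,\nabla v)}{\|\nabla v\|_0}+\|\varepsilon\nabla u\|_{-1}.
\]
The map $u\mapsto\varepsilon\nabla u$ is compact from $H_0^1(\Omega)$ to
$H^{-1}(\Omega)^3$. The last term is therefore at most
$\delta\|\nabla u\|_0+C_\delta\|u\|_0$ for every $\delta>0$. Hence
\eqref{eq:apriori} holds, and Theorem~\ref{thm:dom} gives (a).
\end{proof}

\section{Conclusion}
Using the two regimes of the extended Galerkin framework on opposite
sides of the interface removes the need for symmetric meshes in
sign-changing problems. For two homogeneous isotropic media, the rule is
to use the gradient-based regime where the coefficient has the larger
modulus. The resulting symmetric methods are stable on all sufficiently
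fine shape-regular meshes whenever the continuous problem is well posed.
The same rule applies to the Maxwell equations with a sign-changing
permittivity.

Two restrictions remain. For variable or anisotropic coefficients,
dominance is an assumption that we have not derived from well-posedness.
When both $\varepsilon$ and $\mu$ change sign, Theorem~\ref{thm:max}
requires them to be dominant on opposite sides, and the case in which
one side dominates for both is not covered.

\end{document}
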